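\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Strip theory for slender ships]{Strip theory and its 3D correction for slender ships: error bounds uniform in frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify strip theory, the classical approximation for the wave forces on a ship, starting from the 3D linear water wave problem in deep water at zero forward speed. The hull has beam-to-length ratio $\ep$, pointed ends, and variable Lipschitz cross sections satisfying John's condition. Let $K$ be the wavenumber times the half-length. For $2\le K\lesssim 1/\ep$, we show that strip theory gives the added mass and damping with error $O(K^{-2}\log K)$, and that this rate is sharp. The exciting forces are given with error $O(\ep)$ for every wave heading. After an explicit 1D correction, built from the kernel of Newman's unified theory, the error in the added mass and damping is $O(\ep^2\abs{\log\ep}^2)$ uniformly for $0<K\lesssim1/\ep$. This range runs from infinitely long waves to waves as short as the beam. The main step is a stability estimate for the 3D problem whose constant depends on neither the length of the ship nor the wavenumber.
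\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The response of a ship to small waves is governed by its added mass, its radiation damping, and the force exerted by the incident wave. These quantities come from a 3D boundary value problem for the velocity potential. Since the work of Korvin-Kroukovsky and Jacobs \cite{KKJ}, they have commonly been computed by \emph{strip theory}: one solves a 2D problem for each cross section, as if it belonged to an infinite cylinder, and integrates the results along the ship. The version of Salvesen, Tuck, and Faltinsen \cite{STF} became a standard design tool; see the survey \cite{BeckReed}.

The range of validity of this procedure has been studied at length by formal asymptotics. For wavelengths comparable to the ship length, Ursell \cite{Ursell} and Newman \cite{Newman64} found that different cross sections interact at leading order, so that strip theory is not accurate. For wavelengths comparable to the beam, Ogilvie and Tuck \cite{OT} recovered strip theory by matched expansions. Maruo \cite{Maruo} proposed an interpolation between the two regimes, and Newman's unified theory \cite{Newman78,NS} joins them through a 1D integral equation. To our knowledge, none of these approximations has been given a proven error bound.

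Existence and uniqueness for a fixed hull go back to John \cite{John}; see \cite{KMV} for the general theory and \cite{MOT} for recent frequency-explicit estimates in two dimensions. These results do not control the 3D solution as the hull becomes long. The difficulty is that the free surface contributes a negative term to the energy, while the ship may be $1/\ep$ wavelengths long. Moreover, waves that travel almost parallel to the hull stay near it over its whole length. The symbol of the Green's function is singular at exactly these grazing waves.

In this paper we prove the missing stability estimate, and use it to justify both strip theory and its 3D correction. As in John's uniqueness proof, we project the potential onto the surface wave mode in each vertical column of water. The remainder has positive energy, and the mode solves a 2D Helmholtz equation outside the waterplane. We show that the energy of the mode is positive, up to the radiated power and small errors. For this we use a Rellich identity of the type employed for rough surfaces by Chandler-Wilde and Monk \cite{CWM}, together with a Fourier estimate of the type used for flat screens in \cite{CWH}. We then compare the solution with a Green's function ansatz whose only residual lies on the hull. This scheme of residual and energy estimates is used for slender bodies in Stokes flow by Mori, Ohm, and Spirn \cite{MOS}, and for the Laplace equation in a half space by Ohm and Strikwerda \cite{OS}. In those settings the underlying problem is coercive.

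We treat deep water, zero forward speed, and hulls whose sections shrink to a point at each end. Transom sterns, vertical stems, and sections that bulge beyond the waterline are not covered.

\subsection{Hull geometry}
We choose units in which the beam is of order one and the half-length is $L=1/\ep$. Points are written $(x,X)$, where $x$ runs along the ship and $X=(y,z)$ lies in the half plane $P=\{z<0\}$. We set $s=\ep x$ and $\nabla'=(\p_y,\p_z)$. Let $D_\rho=\{X\in P:\abs X<\rho\}$, and let $\mathbb S$ be the lower unit semicircle. The cross section at $s\in(-1,1)$ and its wetted contour are
\begin{equation}
B(s)=\Psi_s(D_1)\,,\qquad \Gamma(s)=\Psi_s(\mathbb S)\,,\qquad \Psi_s=a(s)\Phi_s\,,
\end{equation}
where $a$ and $\Phi_s$ are independent of $\ep$ and satisfy the following conditions.
\begin{enumerate}
\item (Pointed ends) We have $a\in C^3[-1,1]$, $0<a\le1$ on $(-1,1)$, $a(\pm1)=0$, and $a'(\pm1)\ne0$.
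\item (Regularity) The maps $\Phi_s$ are uniformly bi-Lipschitz homeomorphisms of $\overline P$. They fix the origin and every point with $\abs X\ge\rho_0$, for some $\rho_0\ge2$. The map $s\mapsto\Phi_s-{\rm id}$ is $C^3$ from $[-1,1]$ to $W^{1,\infty}(P)$.
\item (John's condition) Write $\Psi_s(\pm1,0)=(b_\pm(s),0)$ and $I(s)=(b_-(s),b_+(s))$. Then $B(s)\subset I(s)\times(-\infty,0)$.
\end{enumerate}
The sections may have corners, may be asymmetric, and may change shape along the ship. The local beam $\beta=b_+-b_-$ is comparable to $a$. We extend $a$, $b_\pm$, and all other sectional quantities by zero for $\abs s\ge1$. Finally, we set $D=D_{4\rho_0}$.

The hull is $H=\{(x,X):X\in B(\ep x)\}$, its wetted surface is $S$, and its waterplane is $W=\{(x,y):y\in I(\ep x)\}$. The water occupies $\Omega=(\R\times P)\setminus\overline H$, and the free surface is $F=\R^2\setminus\overline W$.

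\subsection{The 3D problem and the slender ship model}
Fix $k_0\ge1$ and consider time dependence $e^{-i\omega t}$. The wavenumber $k$, which is $\omega^2$ divided by the acceleration of gravity, satisfies
\begin{equation}
0<k\le k_0\,,\qquad K:=kL=k/\ep\,.
\end{equation}
If the hull moves with velocity $V_j$, the potential $\phi_j$ solves
\begin{equation}\label{eq:3D}
\Delta\phi_j=0\ \text{ in }\Omega\,,\qquad \p_z\phi_j=k\phi_j\ \text{ on }F\,,\qquad \p_n\phi_j=V_j\cdot n\ \text{ on }S\,,
\end{equation}
and is outgoing in the usual sense, recalled in section \ref{subsec:green}. The normal $n$ points out of the water.

Let $N$ be the unit normal to $\Gamma(s)$ in the plane of the section, with the same orientation, and let $dl$ be arclength. Then $n\,dS=(-\ep\,\p_s\Psi_s\cdot N,\,N)\,dl\,dx$. The boundary datum is therefore a functional of the form
\begin{equation}\label{eq:data}
\ell_j(v)=\int_{-L}^L\ell_{j,\ep x}(v(x,\cdot))\,dx\,,\qquad
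\ell_{j,s}(v)=a(s)\int_{\mathbb S}\gamma_j(s,\theta)\,v(\Psi_s(\theta))\,d\theta\,.
\end{equation}
We allow any $\gamma_j$ which is bounded in $C^2([-1,1];L^2(\mathbb S))$ uniformly in $\ep$. This includes smooth bending modes and all six rigid motions, normalized as
\[
V_j=(\ep^{-1},0,0)\,,\quad(0,1,0)\,,\quad(0,0,1)\,,\quad(0,-z,y)\,,\quad(\ep z,0,-s)\,,\quad(-\ep y,s,0)\,.
\]
The quantities of interest are
\begin{equation}
\mathsf F_{ij}=\ep\,\ell_i(\phi_j)\,,\qquad \mathsf X_j=\ep\,\ell_j(\phi^I+\phi^S)\,.
\end{equation}
Here $\phi^I=e^{kz+ik(x\cos\alpha+y\sin\alpha)}$ is an incident wave with heading $\alpha$, and $\phi^S$ is the outgoing solution with $\p_n\phi^S=-\p_n\phi^I$ on $S$. Per unit density and half-length, $\Re\mathsf F$ is the added mass matrix, $\omega\Im\mathsf F$ is the damping matrix, and $i\omega\mathsf X$ is the exciting force.

Strip theory replaces $\phi_j$ by the outgoing solutions $\psi_j=\psi_j(s,X)$ of the 2D problems
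\begin{equation}\label{eq:2D}
\int_{P\setminus B(s)}\nabla'\psi_j\cdot\nabla'v\,dX-k\int_{\R\setminus I(s)}\psi_jv\,dy=\ell_{j,s}(v)\,,
\end{equation}
where $v\in H^1(P)$ has bounded support. Its predictions are \cite{STF}
\begin{equation}
\mathsf F^{\rm strip}_{ij}=\int_{-1}^1\ell_{i,s}(\psi_j)\,ds\,,\qquad
\mathsf X^{\rm strip}_j=\int_{-1}^1\bigg(\ell_{j,s}(\phi^I)-\int_{\Gamma(s)}\psi_j\,\p_N\phi^I\,dl\bigg)ds\,,
\end{equation}
with $\phi^I$ evaluated at $x=Ls$.

The 3D correction depends on one number per section, the source strength
\begin{equation}\label{eq:sigma}
\sigma_j(s)=\ell_{j,s}(E)-\int_{\Gamma(s)}\psi_j\,\p_NE\,dl\,,\qquad E(X)=e^{kz}\cos ky\,.
\end{equation}
We use the convention $\wh\sigma(\xi)=\int\sigma e^{-i\xi s}ds$. Define $c_j(s)$ by $\wh c_j(\xi)=\mc K(\xi/K)\wh\sigma_j(\xi)$, where
\begin{equation}\label{eq:kernel}
\mc K(t)=\frac1\pi\log\frac2{\abs t}-i+
\begin{cases}
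\dfrac{i\pi-\operatorname{arccosh}(1/\abs t)}{\pi\sqrt{1-t^2}}\,,&\abs t<1\,,\\[3mm]
\dfrac{\pi-\arccos(1/\abs t)}{\pi\sqrt{t^2-1}}\,,&\abs t>1\,.
\end{cases}
\end{equation}
The slender ship approximation is then
\begin{equation}\label{eq:model}
\mathsf F^{\rm SB}_{ij}=\mathsf F^{\rm strip}_{ij}+\int_{-1}^1\sigma_ic_j\,ds-k\int_{-1}^1\beta\,c_ic_j\,ds\,.
\end{equation}

\begin{remark}
Up to normalization and the choice of time convention, $\mc K$ is the Fourier transform of Newman's kernel \cite{Newman78,NS}. Newman determines a corrected source strength from an integral equation with this kernel. Formula \eqref{eq:model} corresponds to two terms of the iteration of that equation, with the scattering coefficient of a section replaced by its long wave value $-k\beta$. These two terms already give second order accuracy, and we do not study the integral equation itself.
\end{remark}

\subsection{Main results}
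Throughout, $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $a$, $\Phi$, $k_0$, and the bound for $\gamma_j$. They never depend on $\ep$, $k$, or $\alpha$.

A \emph{hull datum} is a bounded linear functional $r$ on $H^1(H)$ which depends only on the trace on $S$. A \emph{solution with datum $r$} is an outgoing $\phi\in H^1_{\rm loc}(\overline\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\nabla\phi\cdot\nabla v-k\int_F\phi v=r(v)
\end{equation}
for all $v\in H^1(\R\times P)$ with bounded support. We measure a solution by extending it into the hull and using the norm
\begin{equation}\label{eq:norm}
\norm v_*^2=\ep\int_H\abs{\nabla v}^2+\ep\,(k+\Lambda^{-1})\int_W\abs v^2\,,\qquad \Lambda=(1+\abs{\log k})(1+K)^{1/2}\,.
\end{equation}

\begin{theorem}[Uniform stability of the 3D problem]\label{thm:stab}
There is $\ep_0\in(0,\frac12)$ such that, for $\ep\le\ep_0$ and $0<k\le k_0$, every hull datum $r$ has a unique solution $\phi$. Its extension $\wt\phi$ into $H$, given by Lemma \ref{lem:ext}, satisfies
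\begin{equation}\label{eq:stab}
\|\wt\phi\|_*^2\le C\ep\,\abs{r(\overline\phi)}\,.
\end{equation}
In particular, if $\ep\abs{r(v)}\le\delta\norm v_*$ for all $v$, then $\|\wt\phi\|_*\le C\delta$.
\end{theorem}
The estimate is proved in section \ref{sec:stab}, and existence in Appendix \ref{sec:app}. It leads to a single error bound that covers both classical regimes and everything between them.

\begin{theorem}[Error estimate uniform in frequency]\label{thm:main}
For $\ep\le\ep_0$ and $0<k\le k_0$,
\begin{equation}\label{eq:main}
\abs{\mathsf F_{ij}-\mathsf F^{\rm SB}_{ij}}\le C\ep^2\big(\abs{\log\ep}+\abs{\log(\ep+k)}^2\big)\le C\ep^2\abs{\log\ep}^2\,.
\end{equation}
\end{theorem}

For strip theory itself, the error is governed by the number of wavelengths along the ship.

\begin{theorem}[Justification of strip theory]\label{thm:strip}
Let $\ep\le\ep_0$ and $0<k\le k_0$.
\begin{enumerate}
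\item[(i)] If $K\ge2$, then $|\mathsf F_{ij}-\mathsf F^{\rm strip}_{ij}|\le CK^{-2}\log K$.
\item[(ii)] This rate is sharp. For heave, $V_3=(0,0,1)$, we have
\[
\frac{K^2}{\log K}\big(\mathsf F_{33}-\mathsf F^{\rm strip}_{33}\big)\to-\frac1{2\pi}\int_{-1}^1\beta'(s)^2\,ds\qquad\text{as }K\to\infty\,,\ k\to0\,.
\]
\item[(iii)] For every $K>0$ and every heading $\alpha$, we have $|\mathsf X_j-\mathsf X^{\rm strip}_j|\le C\ep$.
\end{enumerate}
\end{theorem}
For wavelengths comparable to the beam, part (i) gives the error $O(\ep^2\abs{\log\ep})$. Theorems \ref{thm:main} and \ref{thm:strip} are proved in section \ref{sec:error}, using the residual bounds of section \ref{sec:residual}.

\section{Preliminary formulas and estimates}\label{sec:prelim}
\subsection{Green's operators}\label{subsec:green}
The operator $-\p_z^2$ on $(-\infty,0)$, with boundary condition $u'(0)=ku(0)$, has the eigenvalue $-k^2$ and continuous spectrum $\{\mu^2:\mu\ge0\}$. Its normalized eigenfunctions are
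\begin{equation}
Z(z)=\sqrt{2k}\,e^{kz}\,,\qquad Z_\mu(z)=\sqrt{\frac2\pi}\,\frac{\mu\cos\mu z+k\sin\mu z}{\sqrt{\mu^2+k^2}}\,.
\end{equation}
Let $T=-\p_y^2-\p_z^2$ on $L^2(P)$ with the same boundary condition. Set $\lambda(\eta)=\sqrt{\eta^2-k^2}$ for $\abs\eta>k$, and $\lambda(\eta)=-i\sqrt{k^2-\eta^2}$ for $\abs\eta<k$. The outgoing resolvent $R(\eta)=(T+\eta^2-i0)^{-1}$ has the kernel
\begin{equation}\label{eq:Reta}
\frac{Z(z)Z(z')}{2\pi}\int_\R\frac{\cos p(y-y')}{p^2+\lambda^2-i0}\,dp
+\frac1{2\pi}\int_0^\infty\!\!\int_\R\frac{Z_\mu(z)Z_\mu(z')\cos p(y-y')}{p^2+\mu^2+\eta^2}\,dp\,d\mu\,.
\end{equation}
The 2D outgoing Green's operator is $R(0)$. The 3D outgoing Green's operator $\mc G$ acts as $R(\eta)$ after a Fourier transform in $x$. A function is \emph{outgoing} if it agrees outside a bounded set with $\mc Gf$, or with $R(0)f$ in two dimensions, for some compactly supported bounded functional $f$ on $H^1$.

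We use three classical properties of these operators; see \cite{John,WL,KMV}.
\begin{enumerate}
\item[(G1)] The operator $\mc G$ maps such functionals continuously into $H^1_{\rm loc}$, and $f(\mc Gf')=f'(\mc Gf)$. The function $u=\mc Gf$ is the unique outgoing solution of $\int_{\R\times P}\nabla u\cdot\nabla v-k\int_{\R^2}uv=f(v)$. The same statements hold for $R(0)$ on $P$.
\item[(G2)] Outside a vertical cylinder, $\mc Gf=w(x,y)Z(z)+u^\perp$, where $w$ is an outgoing solution of $\Delta w+k^2w=0$ and $u^\perp$ is orthogonal to $Z$ in $z$. At distance $\rho$ from the origin, $u^\perp=O(\rho^{-1})$ and $\nabla u^\perp=O(\rho^{-2})$. Inside the cylinder, $\mc Gf$ itself has this decay. The analogous statements hold for $R(0)f$.
\item[(G3)] With $X'^*=(y',-z')$, the kernel of $R(0)$ is
\[
-\frac1{2\pi}\log\big(\abs{X-X'}\abs{X-X'^*}\big)-\frac1\pi\log k+g\big(k(X-X'^*)\big)\,.
\]
Here $g(y,z)+\frac1\pi\Re[(e^{z+iy}-1)\log(-z-iy)]$ is smooth and independent of $k$.
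\end{enumerate}
The constants in (G2) may depend on $f$ and $k$. We use them only to justify integrations by parts.

Define the bilinear forms
\begin{equation}
\mc A(u,v)=\int_H\nabla u\cdot\nabla v-k\int_Wuv\,,\qquad
\mc B_s(u,v)=\int_{B(s)}\nabla'u\cdot\nabla'v-k\int_{I(s)}uv\,,
\end{equation}
and $\mc B=\int\mc B_{\ep x}\,dx$. Thus $\mc A(u,v)=\mc B(u,v)+\int_H\p_xu\,\p_xv$. By (G1), any $H^1_{\rm loc}$ extension of a solution with datum $r$ satisfies
\begin{equation}\label{eq:rep}
\phi=\mc G\big(r+\mc A(\phi,\cdot)\big)\,.
\end{equation}
Conversely, if $f\in H^1(H)^*$, then $\mc Gf$ is a solution with datum $f-\mc A(\mc Gf,\cdot)$. For two solutions, \eqref{eq:rep} and the symmetry of $\mc G$ give the reciprocity relation
\begin{equation}\label{eq:recip}
r(\phi')=r'(\phi)\,.
\end{equation}

\subsection{Three auxiliary lemmas}
The map $(x,X)\mapsto(x,a\Phi_s(X/a))$, extended by the identity for $\abs x\ge L$, is bi-Lipschitz. It carries the half spindle $\{X\in P,\ \abs X<a(\ep x)\}$ onto $H$, so the usual trace and extension theorems hold on $H$. We also need an extension from the water into the hull with a uniform bound.

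\begin{lemma}[Extension into the hull]\label{lem:ext}
There is a linear extension $v\mapsto\wt v$ from $H^1_{\rm loc}(\overline\Omega)$ to $H^1_{\rm loc}(\R\times\overline P)$, acting in each section separately, such that
\[
\int_H\abs{\nabla\wt v}^2\lesssim\int_{\mc N\setminus H}\abs{\nabla v}^2\,,\qquad \mc N=\{(x,X):X\in a(\ep x)D\}\,.
\]
\end{lemma}
\begin{proof}
Let $u(x,\Xi)=v(x,\Psi_{\ep x}(\Xi))$, and let $m(x)$ be its mean over $D_2\setminus D_1$. Fix a smooth $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta(1)=1$. For $\Xi\in D_1$, extend $u$ by $m+\zeta(\abs\Xi)\big(u(x,\Xi/\abs\Xi^2)-m\big)$. This operation is independent of $x$. It is bounded in $L^2$ and for the Dirichlet integral in $\Xi$. Since $\abs{\p_x\Psi_{\ep x}}\lesssim\ep$, the density $\abs{\nabla v}^2dX$ is comparable to $(a^2\abs{\p_xu}^2+\abs{\nabla_\Xi u}^2)\,d\Xi$. This gives the bound. The two endpoints of the hull are removable for $H^1$.
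\end{proof}

The next lemma measures the effect of grazing waves; compare \cite{CWH}.
\begin{lemma}[Grazing frequencies]\label{lem:graze}
Let $J$ be an interval of length $2l$ and let $\kappa>0$. For $h\in L^2$ supported in $J$, and for $u$ with $\wh u\in L^1(\R)$,
\[
\int\frac{|\wh h|^2\,d\eta}{\abs{\eta^2-\kappa^2}^{1/2}}\lesssim\Big(\frac l\kappa\Big)^{1/2}\norm h_{L^2}^2\,,\qquad
\norm u_{L^2(J)}^2\lesssim\Big(\frac l\kappa\Big)^{1/2}\int\abs{\eta^2-\kappa^2}^{1/2}\abs{\wh u}^2d\eta\,.
\]
\end{lemma}
\begin{proof}
We have $\abs{\eta^2-\kappa^2}\ge\kappa\,\big|\abs\eta-\kappa\big|$. Use $|\wh h|^2\le2l\norm h_{L^2}^2$ where $\big|\abs\eta-\kappa\big|<1/l$, and Plancherel's theorem elsewhere. The second bound follows by duality.
\end{proof}

Finally, we need a bound for the sectional problem that remains useful as the local wavenumber $ka(s)$ tends to zero. Its proof appears in Appendix \ref{sec:app}.
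\begin{lemma}[Uniform solvability in a section]\label{lem:2D}
Let $s\in[-1,1]$ and $0<\kappa\le k_0$, and set $D^s=D\setminus\overline{\Phi_s(D_1)}$. For $h\in H^1(D^s)^*$, consider problem \eqref{eq:2D} with section $\Phi_s(D_1)$, wavenumber $\kappa$, and right hand side $h(v)$. It has a unique outgoing solution $u$, and
\[
\norm u_\kappa:=\norm{\nabla'u}_{L^2(D^s)}+\frac{\norm u_{L^2(D^s)}}{1+\abs{\log\kappa}}\lesssim\norm h_{H^1(D^s)^*}\,.
\]
\end{lemma}

\section{Estimates for the 3D problem}\label{sec:stab}
Let $\phi$ be a solution with datum $r$. By John's condition, the vertical half line below each point of $F$ lies in $\Omega$. On $F$ we may therefore define
\begin{equation}
w(x,y)=\int_{-\infty}^0\phi\,Z\,dz\,,\qquad\phi^\perp=\phi-wZ\,.
\end{equation}
Testing \eqref{eq:weak} with $\zeta(x,y)Z(z)$, $\zeta\in C_c^\infty(F)$, shows that $\Delta w+k^2w=0$ in $F$. By (G2), $w$ is outgoing. Its far field expansion shows that, for bounded $y$ and $x\to\pm\infty$,
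\begin{equation}\label{eq:decay}
w=O(\abs x^{-1/2})\,,\qquad w_x\mp ikw\,,\ w_y\,,\ w_{yy}=O(\abs x^{-3/2})\,.
\end{equation}
As in (G2), the constants here need not be uniform.

Let $d=4\rho_0k_0$, and let $M\ge d$ be a parameter to be chosen later. Until then, all constants are independent of $M$. Set
\[
Y_0=d/k\,,\qquad Y=Y_0+M/k\,,\qquad\Sigma=F\cap\{\abs y<Y\}\,.
\]
Outside a neighborhood of $\overline W$, the function $w$ is the outgoing Helmholtz potential of a smooth source with compact support in $\{\abs y<Y_0\}$. Hence its Fourier transform in $x$ satisfies
\begin{equation}\label{eq:angular}
\wh w(\eta,\pm y)=\wh w(\eta,\pm Y_0)\,e^{-\lambda(y-Y_0)}\,,\qquad y\ge Y_0\,,
\end{equation}
where $\lambda\wh w(\cdot,\pm Y_0)$ is bounded and rapidly decreasing. We define the finite quantities
\begin{equation}
\begin{gathered}
Q_p=\sum_\pm\int_{\abs\eta<k}\abs\lambda\abs{\wh w(\eta,\pm Y_0)}^2\frac{d\eta}{2\pi}\,,\qquad
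Q_e(y)=\sum_\pm\int_{\abs\eta>k}\lambda\abs{\wh w(\eta,\pm y)}^2\frac{d\eta}{2\pi}\,,\\
\mc E_0=\int_{\Omega\cap(W\times\R)}\abs{\nabla\phi}^2+\int_{F\times(-\infty,0)}|\nabla\phi^\perp|^2\,,\qquad
\mc E=\mc E_0+\int_\Sigma\abs{w_y}^2+Q_p+Q_e(Y_0)\,.
\end{gathered}
\end{equation}
The term $Q_p$ is proportional to the radiated power. Our main task is to show that $\mc E\lesssim|r(\overline\phi)|$.

\subsection{Energy lemmas}
We state three lemmas and then prove them in turn. The first isolates the only term of indefinite sign.

\begin{lemma}[Energy identity]\label{lem:energy}
We have $k\abs{\phi^\perp(x,y,0)}^2\le\frac12\int|\phi^\perp_z|^2dz$ on $F$. Moreover,
\[
\Im r(\overline\phi)=-Q_p\,,\qquad
\Re r(\overline\phi)\ge\frac12\mc E_0+Q_e(Y)+\int_\Sigma\big(\abs{\nabla w}^2-k^2\abs w^2\big)\,.
\]
\end{lemma}

The second collects bounds for $w$. We state them on the side $\Sigma_+=\{b(x)<y<Y\}$, where $b(x)=b_+(\ep x)$. The other side is identical. Let
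\[
\Theta=\abs{w_y}^2-\abs{w_x}^2+k^2\abs w^2\,.
\]

\begin{lemma}[Bounds for the surface mode]\label{lem:mode}
We have
\begin{align}
k^2\int a(\ep x)\sup_{b(x)<y\le Y}\abs{w(x,y)}^2dx&\lesssim M\mc E\,,\label{eq:sup}\\
\int_{\Sigma_+\cap\{\abs x<L\}}\big(\abs{\nabla w}^2+k^2\abs w^2\big)&\lesssim M^2(1+K)^{1/2}\mc E\,.\label{eq:local}
\end{align}
If $m(x)$ is real and Lipschitz, with $\abs m\le a(\ep x)$ and $\abs{m'}\le\ep$, then
\begin{equation}\label{eq:top}
\abs{\int m(x)\,\Theta(x,Y)\,dx}\lesssim M^2Q_p+(M^{-1}+\ep^{1/2})\,\mc E\,.
\end{equation}
\end{lemma}

The third shows that the indefinite term is positive, apart from the radiated power and a small multiple of $\mc E$.

\begin{lemma}[Lower bound for the Helmholtz energy]\label{lem:pos}
We have
\[
\int_\Sigma\big(\abs{\nabla w}^2-k^2\abs w^2\big)\ge2\int_\Sigma\abs{w_y}^2-CM^2Q_p-C(M^{-1}+M\ep^{1/2})\,\mc E\,.
\]
\end{lemma}

\subsubsection{Proof of Lemma \ref{lem:energy}: energy identity}
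Integrating by parts in $\int\phi^\perp e^{kz}dz=0$ gives $\phi^\perp|_{z=0}=\int\phi^\perp_ze^{kz}dz$. The first claim, which is John's inequality, follows by Cauchy--Schwarz.

Since $Z$ is an eigenfunction with eigenvalue $-k^2$, at each point of $F$ we have
\[
\int\abs{\nabla\phi}^2dz-k\abs\phi^2\big|_{z=0}=\abs{\nabla w}^2-k^2\abs w^2+\int|\nabla\phi^\perp|^2dz-k|\phi^\perp|^2\big|_{z=0}\,.
\]
Apply Green's formula to $\phi$ in the vertical cylinder over a large disc $O$. The lateral boundary term also splits into a part from $w$ and a part from $\phi^\perp$, and the latter tends to zero by (G2). The total contribution of $w$ is
\[
\int_{F\cap O}\big(\abs{\nabla w}^2-k^2\abs w^2\big)-\int_{\p O}\overline w\,\p_\nu w\,,
\]
where $\nu$ is the outward normal. By the Helmholtz equation, this expression is the same for every bounded Lipschitz domain $O\supset\overline W$. Take $O=(-\rho,\rho)\times(-Y,Y)$ and let $\rho\to\infty$. By \eqref{eq:decay}, the area integral converges absolutely and the two short sides contribute nothing. By \eqref{eq:angular} and Parseval's formula, the two long sides contribute $Q_e(Y)-iQ_p$. Parseval's formula applies because $w_y(\cdot,\pm Y)$ and $\wh w(\cdot,\pm Y)$ are integrable. Thus
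\begin{equation}\label{eq:identity}
r(\overline\phi)=\mc E_0-k\int_F|\phi^\perp|^2+\int_\Sigma\big(\abs{\nabla w}^2-k^2\abs w^2\big)+Q_e(Y)-iQ_p\,.
\end{equation}
John's inequality completes the proof.\hfill\qedsymbol

\subsubsection{Proof of Lemma \ref{lem:mode}: bounds for the surface mode}
For \eqref{eq:sup}, we continue $w$ underneath the keel. Choose $\chi_0\in C_c^\infty(-d-1,-d)$ with $\int\chi_0=0$ and $\sqrt2\int\chi_0e^t\,dt=1$, and set $\chi(z)=k^{1/2}\chi_0(kz)$. Then $\chi$ is supported below the hull, $\int\chi Z=1$, and $\norm\chi_{L^2}\lesssim1$. Also, $\chi$ has a compactly supported primitive with $L^2$ norm $O(1/k)$.

Fix $\abs x<L$. Let $\mathsf e(x)$ be the density in $x$ of $\mc E_0+\int_\Sigma\abs{w_y}^2$, and let $u(y)=\int\phi\chi\,dz$. Under the hull we have
\[
\int_{b_-}^{b_+}\big(\abs{u_y}^2+k^2\abs u^2\big)dy\lesssim\mathsf e(x)\,,
\]
where the second term is bounded by integrating by parts in $z$. For $y>b_+$ we have $u-w=\int\phi^\perp\chi\,dz$, and in the same way
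\[
\int_{b_+}^\infty\big(\abs{(u-w)_y}^2+k^2\abs{u-w}^2\big)dy\lesssim\mathsf e(x)\,.
\]
It follows that $\abs{u-w}^2\lesssim\mathsf e/k$ for $y>b_+$, that $\int_{b_-}^Y\abs{u_y}^2\lesssim\mathsf e$, and that $\abs u^2\lesssim\mathsf e/(k^2\beta)$ at some point of $I$. Therefore $\abs w^2\lesssim(k^{-2}\beta^{-1}+Y)\,\mathsf e$ for $b_+<y\le Y$. Since $a\lesssim\beta$ and $k^2Y\lesssim M$, we obtain \eqref{eq:sup}.

We next derive the Rellich identity. The Helmholtz equation gives $\p_y\Theta+2\p_x\Re(w_x\overline w_y)=0$. Let $\varrho(x)$ be Lipschitz and either compactly supported or identically one. Multiply by $\varrho\,(y-b-\tau)_+$, integrate over $\Sigma_+$, and let $\tau\downarrow0$. This yields
\begin{equation}\label{eq:rellich}
\int_{\Sigma_+}\Big(\varrho\,\Theta+2\,\p_x\big[\varrho\,(y-b)\big]\Re(w_x\overline w_y)\Big)=\int\varrho\,(Y-b)\,\Theta(x,Y)\,dx\,.
\end{equation}
There is no term at the waterline, and only $w\in H^1_{\rm loc}$ is needed there. When $\varrho\equiv1$, the terms at infinity vanish by \eqref{eq:decay}.

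Let $J=(-L-1/k,L+1/k)$. Since $|\eta e^{-\lambda M/k}|\lesssim k$, Lemma \ref{lem:graze} and \eqref{eq:angular} give
\begin{equation}\label{eq:line}
k\norm{w(\cdot,Y)}_{L^2(J)}^2+k^{-1}\norm{w_x(\cdot,Y)}_{L^2(J)}^2\lesssim(1+K)^{1/2}\mc E\,.
\end{equation}
Integrating $w_y$ inward from $y=Y$ shows that $k^2\int_{\Sigma_+\cap\{x\in J\}}\abs w^2\lesssim M^2(1+K)^{1/2}\mc E$. Now take $\varrho=\zeta^2$ in \eqref{eq:rellich}, where $0\le\zeta\le1$, $\zeta=1$ on $[-L,L]$, $\zeta=0$ outside $J$, and $\abs{\zeta'}\le k$. Then $\abs{\p_x[\varrho(y-b)]}\lesssim M\zeta$. Using \eqref{eq:line} on the line $y=Y$, we find
\[
\norm{\zeta w_x}_{L^2(\Sigma_+)}^2\lesssim M^2(1+K)^{1/2}\mc E+M\norm{\zeta w_x}_{L^2(\Sigma_+)}\mc E^{1/2}\,.
\]
Young's inequality gives \eqref{eq:local}.

For \eqref{eq:top}, integrate by parts along $y=Y$ and use $w_{xx}+k^2w=-w_{yy}$ to get
\begin{equation}\label{eq:topid}
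\int m\,\Theta\,dx=\int m\big(\abs{w_y}^2-\Re\overline ww_{yy}\big)dx+\Re\int m'\,\overline ww_x\,dx\,.
\end{equation}
On this line, \eqref{eq:angular} and \eqref{eq:sup} give
\[
\norm{w_y}_{L^2}^2\lesssim kQ_p+\frac kM\mc E\,,\qquad
\norm{w_{yy}}_{L^2}^2\lesssim k^3Q_p+\frac{k^3}{M^3}\mc E\,,\qquad
\norm{mw}_{L^2}^2\lesssim\frac M{k^2}\mc E\,.
\]
The first integral on the right of \eqref{eq:topid} is therefore
\[
O\big(Q_p+(MQ_p\mc E)^{1/2}+\mc E/M\big)=O\big(M^2Q_p+\mc E/M\big)\,.
\]
By \eqref{eq:line} and $K\le k_0/\ep$, the second is $O(\ep(1+K)^{1/2}\mc E)=O(\ep^{1/2}\mc E)$.\hfill\qedsymbol

\subsubsection{Proof of Lemma \ref{lem:pos}: lower bound for the Helmholtz energy}
We have $\abs{\nabla w}^2-k^2\abs w^2=2\abs{w_y}^2-\Theta$. Thus \eqref{eq:rellich} with $\varrho\equiv1$ reads
\[
\int_{\Sigma_+}\big(\abs{\nabla w}^2-k^2\abs w^2\big)=2\int_{\Sigma_+}\abs{w_y}^2-2\int_{\Sigma_+}b'\Re(w_x\overline w_y)-Y\int_{y=Y}\Theta\,dx+\int_{y=Y}b\,\Theta\,dx\,.
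\]
The slope $b'$ is $O(\ep)$ and is supported in $[-L,L]$. By \eqref{eq:local}, the term containing it is $O(\ep M(1+K)^{1/4}\mc E)=O(M\ep^{1/2}\mc E)$. The last term is bounded by \eqref{eq:top}. Finally, \eqref{eq:topid} also holds with $m\equiv1$, by \eqref{eq:decay}. Hence
\[
Y\int_{y=Y}\Theta\,dx=Y\int\big(\abs\lambda^2-\lambda^2\big)\abs{\wh w(\eta,Y)}^2\frac{d\eta}{2\pi}\le2kYQ_p\lesssim MQ_p\,.
\]
Adding the same estimate for the other side proves the lemma.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:stab}}
By \eqref{eq:angular}, $Q_e(Y_0)\le Q_e(Y)+2\int_\Sigma\abs{w_y}^2$. Lemmas \ref{lem:energy} and \ref{lem:pos} therefore give
\[
\Re r(\overline\phi)+CM^2\,|\Im r(\overline\phi)|\ge\Big(\frac12-CM^{-1}-CM\ep^{1/2}\Big)\mc E\,.
\]
Fix $M$ large and then $\ep_0$ small. From now on, constants may depend on $M$. We obtain
\begin{equation}\label{eq:Ebound}
\mc E\lesssim|r(\overline\phi)|\,.
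\end{equation}

It remains to bound the three parts of the norm \eqref{eq:norm} by $\ep\,\mc E$. We first claim that
\begin{equation}\label{eq:weighted}
\int_\Sigma k\,a(\ep x)\big(\abs{\nabla w}^2+k^2\abs w^2\big)\lesssim\mc E\,.
\end{equation}
The term with $\abs w^2$ is bounded by \eqref{eq:sup}, and the term with $\abs{w_y}^2$ by the definition of $\mc E$. For $\abs{w_x}^2$, take $\varrho=ka(\ep x)$ in \eqref{eq:rellich}. On $\Sigma_+$ we have $\abs{\varrho(y-b)}\lesssim a$ and $\abs{\p_x[\varrho(y-b)]}\lesssim\ep$. So the right hand side is $O(\mc E)$ by \eqref{eq:top}, and the cross term is $O(\ep(1+K)^{1/4}\mc E)$ by \eqref{eq:local}. This proves the claim.

Below $F$ we have $\abs{\nabla\phi}^2\lesssim|\nabla\phi^\perp|^2+(\abs{\nabla w}^2+k^2\abs w^2)Z^2$. The integral of $Z^2$ over the depth of $\mc N$ is $O(ka)$. By \eqref{eq:weighted} and Lemma \ref{lem:ext},
\begin{equation}\label{eq:grad}
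\int_{\mc N}|\nabla\wt\phi|^2\lesssim\mc E\,.
\end{equation}

Next, the trace and Poincar\'e inequalities on the half disc $aD$ give
\[
\int_I|\wt\phi|^2dy\lesssim\int_{b_+}^{b_++a}\abs{\phi(x,y,0)}^2dy+a\int_{aD}|\nabla'\wt\phi|^2dX\,.
\]
On $F$, John's inequality gives
\begin{equation}\label{eq:surface}
k\abs{\phi(x,y,0)}^2\lesssim k^2\abs w^2+\int|\phi_z^\perp|^2dz\,.
\end{equation}
Together with \eqref{eq:sup} and \eqref{eq:grad}, these show that $k\int_W|\wt\phi|^2\lesssim\mc E$.

Finally, comparing means over dyadic half annuli in $D_{Y_0}$ gives
\[
\int_I|\wt\phi|^2dy\lesssim(1+\abs{\log k})\int_{D_{Y_0}}|\nabla'\wt\phi|^2dX+k\int_{Y_0/2}^{Y_0}\abs{\phi(x,y,0)}^2dy\,.
\]
Integrate over $\abs x<L$ and use \eqref{eq:local}, \eqref{eq:grad}, and \eqref{eq:surface}. The result is $\int_W|\wt\phi|^2\lesssim\Lambda\mc E$. With \eqref{eq:Ebound}, this proves \eqref{eq:stab}.

If $r=0$, then $\wt\phi=0$ in $H$, and so $\phi=0$ by \eqref{eq:rep}. Existence is shown in Appendix \ref{sec:app}.\hfill\qedsymbol

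\section{Residual error for the slender ship approximation}\label{sec:residual}
We omit the mode index when only one mode is involved. Extend $\psi(s,\cdot)$ into $B(s)$ by the formula of Lemma \ref{lem:ext}, and define the sectional source
\begin{equation}\label{eq:fs}
f_s=\ell_s+\mc B_s(\psi,\cdot)\,.
\end{equation}
By (G1), $\psi(s,\cdot)=R(0)f_s$. By Green's formula in $B(s)$, $\sigma(s)=f_s(E)$. Our approximation is the 3D field of the same sources:
\begin{equation}\label{eq:ansatz}
\phi^{\rm SB}=\mc Gf\,,\qquad f(v)=\int f_{\ep x}(v(x,\cdot))\,dx\,.
\end{equation}
It is harmonic in $\Omega$, and it satisfies the free surface and radiation conditions exactly. In terms of $\wh f(\xi)=\int f_se^{-i\xi s}ds$,
\begin{equation}\label{eq:fourier}
\phi^{\rm SB}(Ls,\cdot)=\int e^{i\xi s}R(\ep\xi)\wh f(\xi)\,\frac{d\xi}{2\pi}\,,\qquad
\psi(s,\cdot)=\int e^{i\xi s}R(0)\wh f(\xi)\,\frac{d\xi}{2\pi}\,.
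\end{equation}
To compare the two, we need decay of $\wh f$ and an expansion of $R(\eta)-R(0)$. We write $\langle\xi\rangle=1+\abs\xi$, and $\norm\cdot_{-2}$ for the norm of $H^2(D)^*$.

\begin{lemma}[Regularity of the sectional sources]\label{lem:source}
The functionals $f_s$ are uniformly bounded on $H^1(D)$, and
\begin{equation}\label{eq:fhat}
|\wh f(\xi)(v)|\lesssim\langle\xi\rangle^{-2}\norm v_{C^3(\overline D)}\,,\qquad\int\xi^2\|\wh f(\xi)\|_{-2}^2\,d\xi\lesssim1\,.
\end{equation}
Moreover, $\sigma(s)-\ell_s(1)\to0$ in $H^1(-1,1)$ as $k\to0$.
\end{lemma}

\begin{proof}
Let $U(s,\Xi)=\psi(s,\Psi_s(\Xi))/a(s)$ for $\Xi\in D_2$. We claim that, for $\abs s<1$ and $m=0,1,2$,
\begin{equation}\label{eq:U}
\norm{\nabla_\Xi\p_s^mU}_{L^2(D_2)}\lesssim a^{-m}\,,\qquad\norm{\p_s^mU}_{L^2(D_2)}\lesssim a^{-m}(1+\abs{\log ka})\,.
\end{equation}
Fix $s_0$, and set $a_0=a(s_0)$, $\kappa=ka_0$, $s=s_0+a_0\tau$, and $t=a(s)/a_0$. The function $\psi(s,a_0X)/a(s)$ solves the sectional problem outside $t\Phi_s(D_1)$ with the fixed wavenumber $\kappa$.

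Choose a smooth $\zeta$ with $\zeta=1$ on $D_{\rho_0}$ and $\zeta=0$ outside $D_{2\rho_0}$, and let $\mc D_t(X)=X+(t-1)\zeta(X)X$. For small $\tau$, pull the solution back by the bi-Lipschitz map $\mc D_t\circ\Phi_s\circ\Phi_{s_0}^{-1}$, which is the identity outside $D_{2\rho_0}$. The result $u_\tau$ solves the problem of Lemma \ref{lem:2D} at $s_0$, with right hand side
\[
\int_{\mathbb S}\gamma(s,\theta)\,v(\Phi_{s_0}(\theta))\,d\theta-\int_{D^{s_0}}A_\tau\nabla'u_\tau\cdot\nabla'v\,dX+\kappa\int_{\p D^{s_0}\cap\{z=0\}}J_\tau u_\tau v\,dy\,.
\]
The coefficients $A_\tau$ and $J_\tau$ vanish at $\tau=0$. They are $C^2$ in $\tau$ with values in $L^\infty$, with uniformly bounded derivatives. Since $\kappa(1+\abs{\log\kappa})\lesssim1$, the last two terms define a $C^2$ family of operators from $(H^1(D^{s_0}),\norm\cdot_\kappa)$ to $H^1(D^{s_0})^*$, with uniform bounds. Lemma \ref{lem:2D} and a Neumann series give $\norm{\p_\tau^mu_\tau}_\kappa\lesssim1$ at $\tau=0$. Now $U=u_\tau\circ\Phi_{s_0}$ on $D_2\setminus D_1$, and the extension to $D_1$ is independent of $s$. This proves \eqref{eq:U}.

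Changing variables in \eqref{eq:fs} gives
\[
f_s(v)=\int_{\mathbb S}h_0\,v\circ\Psi_s+\int_{D_1}h_1\cdot(\nabla'v)\circ\Psi_s+\int_{(-1,1)\times\{0\}}h_2\,v\circ\Psi_s\,,
\]
where $h_0=a\gamma$, $h_1=a^2\operatorname{cof}(\nabla\Phi_s)\nabla_\Xi U$, and $h_2=-ka^2U\abs{\p_{\Xi_1}\Phi_s}$. By \eqref{eq:U}, in the respective $L^2$ norms and for $m\le2$,
\[
\norm{h_0}\lesssim a\,,\quad\norm{\p_s^mh_0}\lesssim1\,,\quad\norm{\p_s^mh_1}\lesssim a^{2-m}\,,\quad\norm{\p_s^mh_2}\lesssim ka^{2-m}(1+\abs{\log ka})\,.
\]
Furthermore, $\p_s\Psi_s$ and $\p_s^2\Psi_s$ are bounded on $D_1$, and $\norm{v\circ\Psi_s}_{H^1(D_1)}\lesssim a^{-1}\norm v_{H^1(D)}$. Differentiating, and using the trace theorem on $D_1$ and the embedding $H^2(D)\subset L^\infty(D)$, we find
\[
\abs{f_s(v)}\lesssim\norm v_{H^1(D)}\,,\quad\abs{\p_sf_s(v)}\lesssim\norm v_{H^2(D)}\,,\quad\abs{\p_s^2f_s(v)}\lesssim(1+\abs{\log a})\norm v_{C^3(\overline D)}\,.
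\]
Also $f_s\to0$ in $H^2(D)^*$ as $s\to\pm1$, and $\log a$ is integrable. Two integrations by parts give the first bound in \eqref{eq:fhat}, and Plancherel's theorem gives the second.

Lastly, $\sigma-\ell_s(1)=f_s(E-1)+\int h_2$. This function vanishes at $s=\pm1$, and its derivative is $O(k+ka\abs{\log ka})$.
\end{proof}

We split $R(\eta)=R^\flat(\eta)+R^\sharp(\eta)$ according to the spectral ranges $T\le1$ and $T>1$. The grazing singularity is described by
\[
\mathsf g(t)=\abs{1-t^2}^{-1/2}\,\mathbf 1_{\{1/2\le\abs t\le2\}}\,.
\]

\begin{lemma}[Expansion of the resolvent]\label{lem:symbol}
For $h,h'\in H^1(D)^*$,
\begin{equation}\label{eq:sharp}
\begin{aligned}
\|(R^\sharp(\eta)-R^\sharp(0))h\|_{H^1(P)}+\abs\eta\|R^\sharp(\eta)h\|_{L^2(P)}&\lesssim\abs\eta\norm h_{-2}\,,\\
\big|h'\big((R^\sharp(\eta)-R^\sharp(0))h\big)\big|&\lesssim\eta^2\norm h_{-2}\norm{h'}_{-2}\,.
\end{aligned}
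\end{equation}
The kernel of $R^\flat$ satisfies, in $C^6(\overline D\times\overline D)$,
\begin{align}
\|R^\flat(\eta)\|&\lesssim\log\Big(2+\frac1{k+\abs\eta}\Big)+\mathsf g(\eta/k)\,,\label{eq:flat1}\\
\|R^\flat(\eta)-R^\flat(0)-\mc K(\eta/k)\,E\otimes E\|&\lesssim\varpi(\eta)\,,\label{eq:flat2}
\end{align}
where $\varpi(\eta)=\eta^2\log(1+\eta^{-2})+\log(1+\eta^2)+\eta^2\mathsf g(\eta/k)$.
\end{lemma}

\begin{proof}
On the spectral range $T>1$ we have $\norm u_{H^1}\lesssim\|T^{1/2}u\|_{L^2}$ and $\norm u_{H^2}\lesssim\norm{Tu}_{L^2}$, uniformly for $k\le k_0$. By duality, $\|T^{-1}\mathbf 1_{T>1}h\|_{L^2}\lesssim\norm h_{-2}$. The difference of resolvents is the function $-\eta^2/(\tau(\tau+\eta^2))$ of $\tau=T$. Since $\tau+\eta^2\ge2\tau^{1/2}\abs\eta$, the spectral theorem gives \eqref{eq:sharp}.

The kernel of $R^\flat$ is \eqref{eq:Reta}, with the first integral restricted to $p^2\le1+k^2$ and the second to $\rho^2:=p^2+\mu^2\le1$. With $t=\eta/k$, we split $\mc K=\mc K_1+\mc K_2$ in the same way:
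\[
\mc K_1=\frac k{\lambda(\eta)}-\frac k{\lambda(0)}\,,\qquad
\mc K_2=-\frac1{\pi^2}\int_0^\infty\!\!\int_\R\frac{\mu^2}{\mu^2+k^2}\,\frac{\eta^2\,dp\,d\mu}{\rho^2(\rho^2+\eta^2)}\,.
\]
Indeed, $\mc K_1=(t^2-1-i0)^{-1/2}-i$, and integration in $p$ gives
\[
\mc K_2=\frac1\pi\int_0^\infty\frac{\mu^2}{\mu^2+1}\Big(\frac1{\sqrt{\mu^2+t^2}}-\frac1\mu\Big)d\mu
=\frac1\pi\log\frac2{\abs t}-\frac1\pi\int_0^\infty\frac{d\mu}{(\mu^2+1)\sqrt{\mu^2+t^2}}\,.
\]
The last integral is $\operatorname{arccosh}(1/\abs t)/\sqrt{1-t^2}$ for $\abs t<1$, and $\arccos(1/\abs t)/\sqrt{t^2-1}$ for $\abs t>1$. The sum is therefore \eqref{eq:kernel}. All bounds below hold in $C^6(\overline D\times\overline D)$.

We begin with the continuous spectrum. For $\rho\le1$, Taylor expansion gives
\[
Z_\mu(z)Z_\mu(z')\cos p(y-y')=\frac2\pi\,\frac{\mu^2}{\mu^2+k^2}\Big(E(X)E(X')+O(\rho^2+k^2)\Big)\,.
\]
Since $\mu^2/(\mu^2+k^2)\le\rho^2/(\rho^2+k^2)$, the contribution to \eqref{eq:flat2} is at most a constant times
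\[
\int_0^1\frac{\eta^2\rho\,d\rho}{\rho^2+\eta^2}+\int_1^\infty\frac{\eta^2\,d\rho}{\rho(\rho^2+\eta^2)}=\frac12\eta^2\log(1+\eta^{-2})+\frac12\log(1+\eta^2)\,.
\]
The contribution to \eqref{eq:flat1} is at most $C\int_0^1\rho\,(\rho^2+\max(k^2,\eta^2))^{-1}d\rho$, as required.

We turn to the surface mode. The difference $\cos p(y-y')-\cosh\lambda(y-y')$ is $p^2+\lambda^2$ times an entire function of $p^2$, $\lambda^2$, and $y-y'$. Also $\int_\R(p^2+\lambda^2-i0)^{-1}dp=\pi/\lambda$, and $p^2+\lambda^2\ge1$ when $p^2\ge1+k^2$. For $\abs\eta\le2k_0$, this part of $R^\flat(\eta)$ is therefore
\[
\frac k\lambda\,e^{k(z+z')}\cosh\lambda(y-y')+k\,G(\lambda^2)
=\frac k\lambda\,E\otimes E+\frac k\lambda\,G_1(\lambda^2)+k\,G(\lambda^2)\,.
\]
Here $G$ is a smooth function of $\lambda^2$, $X$, and $X'$, with uniform bounds, and
\[
G_1(\lambda^2)=e^{k(z+z')}\big(\cosh\lambda(y-y')-\cos ky\cos ky'\big)\,.
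\]
This gives \eqref{eq:flat1}. Both $G$ and $G_1$ change by $O(\eta^2)$ between $\lambda(0)^2=-k^2$ and $\lambda(\eta)^2$, and $G_1(-k^2)=O(k^2)$. The contribution to \eqref{eq:flat2} is thus $O(\eta^2k/\abs\lambda+k^2\abs{\mc K_1}+\eta^2)$. Since $k/\abs\lambda\lesssim1+\mathsf g$ and $\abs{\mc K_1}\lesssim t^2(1+\mathsf g)$, this is $O(\eta^2(1+\mathsf g))=O(\varpi)$.

For $\abs\eta\ge2k_0$ we have $\lambda^2\ge3$. The surface mode parts of $R^\flat(\eta)$ and $R^\flat(0)$, as well as $\mc K_1$, are then $O(1)$, while $\varpi\gtrsim1$.
\end{proof}

We can now bound the residual. Set
\begin{equation}
\delta=\ep\,(1+\abs{\log(\ep+k)})\,,\qquad u_j=\phi_j^{\rm SB}-\psi_j\,.
\end{equation}
The notation $L^2_s$ refers to integration over $s\in(-1,1)$.

\begin{lemma}[Residual error on the hull]\label{lem:residual}
We have
\begin{gather}
\norm{c_j}_{L^2_s}\lesssim\begin{cases}K^{-5/4}\,,&K\ge1\,,\\1+\abs{\log K}\,,&K\le1\,,\end{cases}\label{eq:c}\\
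\norm{u_j-c_jE}_{L^2_sH^1(D)}\lesssim\ep\,,\qquad\|\p_x\phi_j^{\rm SB}\|_{L^2_sL^2(D)}\lesssim\delta\,,\label{eq:u}\\
\ep f_i(u_j)=\int_{-1}^1\sigma_ic_j\,ds+O(\ep^2\abs{\log\ep})\,.\label{eq:pair}
\end{gather}
The function $\phi_j^{\rm SB}$ is the solution with datum $\ell_j-r_j$, where
\begin{equation}\label{eq:res}
r_j(v)=\mc B(u_j,v)+\int_H\p_x\phi_j^{\rm SB}\,\p_xv\,,\qquad\ep\abs{r_j(v)}\lesssim\delta\norm v_*\,.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:kernel} we read off
\begin{equation}\label{eq:Kbounds}
\mc K(t)=\frac{t^2}{2\pi}\log\abs t+O(t^2)\quad\text{for }\abs t\le\tfrac12\,,\qquad
\abs{\mc K(t)}\lesssim\mathsf g(t)+\log(2+\abs t)\quad\text{for all }t\,.
\end{equation}
By \eqref{eq:fhat}, $\abs{\wh\sigma}\lesssim\langle\xi\rangle^{-2}$. Outside the band $K/2\le\abs\xi\le2K$, Plancherel's theorem bounds the contribution to $\norm c_{L^2_s}$ by $CK^{-3/2}$ if $K\ge1$, and by $C(1+\abs{\log K})$ if $K\le1$. If $K\le1$, the band contributes $O(K)$ in the supremum norm. If $K\ge1$, we test it against $h\in L^2(-1,1)$ and use Lemma \ref{lem:graze}:
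\[
\int\mathsf g(\xi/K)\abs{\wh\sigma}|\wh h|\,d\xi\le\Big(\int\mathsf g\abs{\wh\sigma}^2\Big)^{1/2}\Big(\int\mathsf g\,|\wh h|^2\Big)^{1/2}\lesssim K^{-3/2}K^{1/4}\norm h_{L^2}\,.
\]
This proves \eqref{eq:c}. Since $k=\ep K$, it follows in both cases that
\begin{equation}\label{eq:kc}
k\norm c_{L^2_s}\lesssim\ep\,,\qquad k\Lambda^{1/2}\norm c_{L^2_s}\lesssim\delta\,.
\end{equation}

For \eqref{eq:u} and \eqref{eq:pair}, insert $R=R^\flat+R^\sharp$ into \eqref{eq:fourier}. By \eqref{eq:sharp}, the second bound in \eqref{eq:fhat}, and Plancherel's theorem, $R^\sharp$ contributes $O(\ep)$ to both norms in \eqref{eq:u} and $O(\ep^2)$ to \eqref{eq:pair}. In the expansion \eqref{eq:flat2}, the term $\mc K\,E\otimes E$ produces exactly $c_jE$. By the first bound in \eqref{eq:fhat}, the remainder contributes at most
\[
C\int\varpi(\ep\xi)\langle\xi\rangle^{-2}d\xi\lesssim\ep\int\frac{\varpi(\eta)}{\eta^2}\,d\eta\lesssim\ep
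\]
to $u_j-c_jE$ in $C^1(\overline D)$, for each $s$. Its contribution to \eqref{eq:pair} is at most
\[
C\int\varpi(\ep\xi)\langle\xi\rangle^{-4}d\xi\lesssim\ep^2\int\Big(\log\Big(2+\frac1{\ep\abs\xi}\Big)+\mathsf g(\xi/K)\Big)\langle\xi\rangle^{-2}d\xi\lesssim\ep^2\abs{\log\ep}\,.
\]
For the $R^\flat$ part of $\p_x\phi^{\rm SB}$ we use \eqref{eq:flat1}. The band contributes at most $C\ep K^2\langle K\rangle^{-2}$ in the supremum norm. By Plancherel's theorem, the square of the rest is at most
\[
C\ep^2\int\xi^2\langle\xi\rangle^{-4}\log^2\Big(2+\frac1{k+\ep\abs\xi}\Big)d\xi\lesssim\delta^2\,.
\]

Finally, the datum of $\phi^{\rm SB}$ is $f-\mc A(\phi^{\rm SB},\cdot)$, and $f=\ell+\mc B(\psi,\cdot)$. This gives the formula for $r_j$. Since $\abs E\le1$ and $\abs{\nabla'E}\lesssim k$, we have
\[
\ep\abs{\mc B(cE,v)}\lesssim k\Lambda^{1/2}\norm c_{L^2_s}\norm v_*\,,\qquad
\ep\abs{\mc B(u-cE,v)}\lesssim\norm{u-cE}_{L^2_sH^1(D)}\norm v_*\,.
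\]
The bound in \eqref{eq:res} now follows from \eqref{eq:u} and \eqref{eq:kc}.
\end{proof}

\section{Error estimates: 3D to strip theory}\label{sec:error}
The error $e_j=\phi_j-\phi_j^{\rm SB}$ is the solution with datum $r_j$. By Theorem \ref{thm:stab} and Lemma \ref{lem:residual},
\begin{equation}\label{eq:err}
\norm{\wt e_j}_*\lesssim\delta\,.
\end{equation}
Reciprocity shows that this error enters the added mass and damping only quadratically.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:recip}, $\ell_i(e_j)=r_j(\phi_i)=r_j(\phi_i^{\rm SB})+r_j(\wt e_i)$. We substitute $\phi^{\rm SB}=\psi+u$ and use $f_i=\ell_i+\mc B(\psi_i,\cdot)$. This gives the exact identity
\begin{equation}\label{eq:exact}
\mathsf F_{ij}=\mathsf F^{\rm strip}_{ij}+\ep f_i(u_j)+\ep\,\mc B(u_i,u_j)+\ep\int_H\p_x\phi_i^{\rm SB}\,\p_x\phi_j^{\rm SB}+\ep\,r_j(\wt e_i)\,.
\end{equation}
The last two terms are $O(\delta^2)$, by \eqref{eq:u}, \eqref{eq:res}, and \eqref{eq:err}. The second term is given by \eqref{eq:pair}. For the third, note that
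\[
\mc B_s(E,E)=-k\beta(s)+O(k^2)\,,\qquad\abs{\mc B_s(E,v)}\lesssim k\norm v_{H^1(D)}\,.
\]
Writing $u=cE+(u-cE)$ and using \eqref{eq:u} and \eqref{eq:kc}, we obtain
\[
\ep\,\mc B(u_i,u_j)=-k\int_{-1}^1\beta\,c_ic_j\,ds+O(\ep^2)\,.
\]
Hence $\mathsf F_{ij}-\mathsf F_{ij}^{\rm SB}=O(\delta^2+\ep^2\abs{\log\ep})$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
Let $K\ge2$. We have
\[
\int\sigma_ic_j\,ds=\int\mc K(\xi/K)\,\wh\sigma_i(-\xi)\wh\sigma_j(\xi)\,\frac{d\xi}{2\pi}\,.
\]
By \eqref{eq:Kbounds} and $\abs{\wh\sigma}\lesssim\langle\xi\rangle^{-2}$, the range $\abs\xi\ge K/2$ contributes $O(K^{-3})$. On the remaining range,
\[
\mc K(\xi/K)=-\frac{\xi^2\log K}{2\pi K^2}+O\Big(\frac{\xi^2(1+\abs{\log\abs\xi})}{K^2}\Big)\,.
\]
By \eqref{eq:c}, the last term of \eqref{eq:model} is $O(K^{-5/2})$. Since $\ep=k/K$, the first bound in \eqref{eq:main} is $O(K^{-2}(1+k^2\log K))$. Therefore
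\begin{equation}
\mathsf F_{ij}-\mathsf F^{\rm strip}_{ij}=-\frac{\log K}{2\pi K^2}\int_{-1}^1\sigma_i'\sigma_j'\,ds+O\Big(\frac{1+k^2\log K}{K^2}\Big)\,.
\end{equation}
This proves (i). For heave, $\ell_{3,s}(1)=\int_{\Gamma(s)}N_z\,dl=\beta(s)$. By Lemma \ref{lem:source}, $\sigma_3\to\beta$ in $H^1$ as $k\to0$, and (ii) follows.

For (iii), let $K>0$ be arbitrary. The datum of $\phi^S$ is $\mc A(\phi^I,\cdot)$. By \eqref{eq:recip},
\[
\mathsf X_j=\ep\big[\ell_j(\phi^I)+\mc B(\phi^I,\psi_j)\big]+\ep\,\mc B(\phi^I,u_j)+\ep\int_H\p_x\phi^I\,\p_x\phi_j^{\rm SB}+\ep\,\mc A(\phi^I,\wt e_j)\,.
\]
We have $|\phi^I|\le1$ and $|\nabla\phi^I|\lesssim k$. The last three terms are thus bounded by $Ck(\norm{c_j}_{L^2_s}+\ep)$, $Ck\delta$, and $Ck^{1/2}\delta$, respectively. Each of these is $O(\ep)$. By Green's formula in $B(s)$, the first term equals
\[
\mathsf X_j^{\rm strip}-k^2\cos^2\alpha\int_{-1}^1e^{iKs\cos\alpha}\,m(s)\,ds\,,\qquad m(s)=\int_{B(s)}\psi_j\,e^{kz+iky\sin\alpha}\,dX\,.
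\]
By \eqref{eq:U}, $m(\pm1)=0$ and $\abs{m'}\lesssim1+\abs{\log k}$. One integration by parts bounds the extra term by $C\ep k(1+\abs{\log k})\lesssim\ep$.
\end{proof}

\appendix
\section{Solvability of the 3D and sectional problems}\label{sec:app}
\begin{proof}[Existence in Theorem \ref{thm:stab}]
The data for which a solution exists form a subspace of the hull data. It is closed: if $r_n\to r$, then $\wt\phi_n$ converges in $H^1(H)$ by \eqref{eq:stab}, and so $\phi_n$ converges to a solution by \eqref{eq:rep}.

To show that it is dense, suppose that $v\in H^1(H)$ is annihilated by all solvable data. These include $f-\mc A(\mc Gf,\cdot)$ for every $f\in H^1(H)^*$. Set $\phi=\mc G(\mc A(v,\cdot))$. By symmetry,
\[
f(v)=\mc A(\mc Gf,v)=f(\phi)\qquad\text{for all }f\,,
\]
so $\phi=v$ in $H$. The datum of $\phi$ is then $\mc A(v-\phi,\cdot)=0$, and $\phi=0$ in $\Omega$ by uniqueness. Thus $v$ has zero trace on $S$ and is annihilated by every hull datum. The Hahn--Banach theorem completes the proof.
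\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2D}]
Uniqueness is John's theorem \cite{John}, and follows from the 2D form of \eqref{eq:identity}. Indeed, on each side of the section $w$ is a multiple of $e^{i\kappa\abs y}$, so its contribution is purely imaginary. For a homogeneous solution, the imaginary part gives $w=0$, and the real part gives $\mc E_0=0$. Hence $u=0$. Once the estimate is known, existence follows by the duality argument above, with $f\in H^1(D)^*$.

Suppose that the estimate fails. Then there are $s_n\to s$, $\kappa_n\to\kappa\in[0,k_0]$, and solutions $u_n$ with $\norm{u_n}_{\kappa_n}=1$ and $\norm{h_n}\to0$. Extend $u_n$ into the section $B_n=\Phi_{s_n}(D_1)$ as in Lemma \ref{lem:ext}, and let $I_n$ be the top of $B_n$. By (G1), $u_n$ is the outgoing potential of
\[
f_n(v)=h_n(v)+\int_{B_n}\nabla'u_n\cdot\nabla'v-\kappa_n\int_{I_n}u_nv\,.
\]
These functionals are bounded in $H^1(D)^*$, and we may assume that $f_n\rightharpoonup f$.

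Consider the kernel $g(\kappa_n(X-X'^*))-g(0)$ from (G3). On bounded sets, this kernel, its first derivatives, and its mixed second derivatives are $O(\kappa_n(1+\abs{\log\kappa_n})/\abs{X-X'})$. By Schur's test, it defines an operator from $H^1(D)^*$ to $H^1(D_\rho)$ of norm $O(\kappa_n(1+\abs{\log\kappa_n}))$, for each fixed $\rho$. It follows that $u_n+\pi^{-1}f_n(1)\log\kappa_n$ is bounded in $H^1_{\rm loc}(\overline P)$.

If $\kappa>0$, then $u_n$ converges weakly to the outgoing potential of $f$. This limit solves the homogeneous problem, so it vanishes outside the limiting section. In this case, set $m_n=0$.

If $\kappa=0$, then $f_n(1)\to0$, and $\kappa_nu_n\to0$ in $H^1_{\rm loc}(\overline P)$. The functions $u_n+\pi^{-1}f_n(1)\log\kappa_n$ converge weakly to the Neumann potential of $f$. Outside the limiting section, this limit is harmonic and has zero normal derivative on the whole boundary. Since $f(1)=0$, it is $O(\abs X^{-1})$ and its gradient is $O(\abs X^{-2})$. It therefore vanishes there. In this case, set $m_n=-\pi^{-1}f_n(1)\log\kappa_n=o(\abs{\log\kappa_n})$.

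In both cases, compactness shows that $u_n-m_n\to0$ locally in $L^2$, both in the water and on the free surface. Test the equation with $\zeta^2\,\overline{(u_n-m_n)}$, where $\zeta$ is a cutoff equal to one on $D$. Since $\kappa_nu_n$ is locally bounded in $L^2$ on the free surface, this gives $\norm{\nabla'u_n}_{L^2(D^{s_n})}\to0$. Hence $\norm{u_n}_{\kappa_n}\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeckReed} R.~F. Beck and A.~M. Reed. Modern seakeeping computations for ships. In \emph{Twenty-Third Symposium on Naval Hydrodynamics}. National Academies Press, 2001.

\bibitem{CWH} S.~N. Chandler-Wilde and D.~P. Hewett. Wavenumber-explicit continuity and coercivity estimates in acoustic scattering by planar screens. \emph{Integral Equations Operator Theory}, 82:423--449, 2015.

\bibitem{CWM} S.~N. Chandler-Wilde and P.~Monk. Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces. \emph{SIAM J. Math. Anal.}, 37:598--618, 2005.

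\bibitem{John} F.~John. On the motion of floating bodies. II. \emph{Comm. Pure Appl. Math.}, 3:45--101, 1950.

\bibitem{KKJ} B.~V. Korvin-Kroukovsky and W.~R. Jacobs. Pitching and heaving motions of a ship in regular waves. \emph{Trans. SNAME}, 65:590--632, 1957.

\bibitem{KMV} N.~Kuznetsov, V.~Maz'ya, and B.~Vainberg. \emph{Linear Water Waves: A Mathematical Approach}. Cambridge University Press, 2002.

\bibitem{MOT} D.~Maity, V.~Ocqueteau, and M.~Tucsnak. Scattering of water waves in presence of a partially immersed obstacle. arXiv:2611.14215, 2026.

\bibitem{Maruo} H.~Maruo. An improvement of the slender body theory for oscillating ships with zero forward velocity. \emph{Bull. Fac. Eng. Yokohama Natl. Univ.}, 19:45--56, 1970.

\bibitem{MOS} Y.~Mori, L.~Ohm, and D.~Spirn. Theoretical justification and error analysis for slender body theory. \emph{Comm. Pure Appl. Math.}, 73:1245--1314, 2020.

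\bibitem{Newman64} J.~N. Newman. A slender-body theory for ship oscillations in waves. \emph{J. Fluid Mech.}, 18:602--618, 1964.

\bibitem{Newman78} J.~N. Newman. The theory of ship motions. \emph{Adv. Appl. Mech.}, 18:221--283, 1978.

\bibitem{NS} J.~N. Newman and P.~Sclavounos. The unified theory of ship motions. In \emph{Thirteenth Symposium on Naval Hydrodynamics}, 1980.

\bibitem{OT} T.~F. Ogilvie and E.~O. Tuck. A rational strip theory of ship motions: Part I. Report 013, Department of Naval Architecture and Marine Engineering, University of Michigan, 1969.

\bibitem{OS} L.~Ohm and S.~Strikwerda. A hierarchy of blood vessel models, Part I: 3D-1D to 1D. arXiv:2507.13316, 2025.

\bibitem{STF} N.~Salvesen, E.~O. Tuck, and O.~Faltinsen. Ship motions and sea loads. \emph{Trans. SNAME}, 78:250--287, 1970.

\bibitem{Ursell} F.~Ursell. Slender oscillating ships at zero forward speed. \emph{J. Fluid Mech.}, 14:496--516, 1962.

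\bibitem{WL} J.~V. Wehausen and E.~V. Laitone. Surface waves. In \emph{Handbuch der Physik}, volume 9, pages 446--778. Springer, 1960.

\end{thebibliography}

\end{document}
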